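\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,enumitem,booktabs,fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{introtheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{convention}{Convention}
\newtheorem*{introremark}{Remark}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\Db}{\mathsf{D}^b}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\hgt}{ht}

\begin{document}

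\title[Mapping cones of arbitrary morphisms]{Mapping cones of arbitrary morphisms in the bounded derived category of a gentle algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{bounded derived category, gentle algebra, homotopy string and band, mapping cone, Hall polynomial}

\begin{abstract}
We determine the mapping cones of all morphisms between string complexes and one-dimensional band complexes over a gentle algebra. They are exactly the outputs of a cut-and-paste calculus on unfolded diagrams. For string complexes the calculus is independent of the ground field, and we deduce that Hall polynomials exist for string modules over every gentle algebra.
\end{abstract}

\maketitle

\section*{Introduction}

To understand a derived category one needs to know its objects, its morphisms and its triangles. Gentle algebras are among the few algebras for which the first two are known completely. Their derived categories also appear in geometry, as Fukaya categories of surfaces \cite{HKK,OPS}. This article is about their triangles.

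Let $\Lambda$ be a gentle algebra and let $\Sigma$ be the shift functor of $\Db(\Lambda)$. The indecomposable objects of $\Db(\Lambda)$ are the string and band complexes \cite{BM}. Arnesen, Laking and Pauksztello \cite{ALP} found a \emph{standard basis} of $\Hom(X,Y)$ when $X$ and $Y$ are string complexes or one-dimensional band complexes. \c{C}anak\c{c}\i, Pauksztello and Schroll \cite{CPS,Add} computed the mapping cone of each element of this basis. Opper, Plamondon and Schroll \cite{OPS} extended this computation to graded gentle algebras and interpreted it as the resolution of one crossing of two curves.

The mapping cone does not depend linearly on the morphism, so these results leave open the problem, pointed out in \cite{CPS}, of describing all triangles $X\to Y\to Z\to\Sigma X$. New objects do occur. In Example~\ref{ex:kronecker} the cones of the basis elements are sums of string complexes, whereas linear combinations give one- and two-dimensional band complexes. The closest work on arbitrary morphisms that we know of is Haiden's homomorphism from a Legendrian skein algebra to the Hall algebra of the Fukaya category of a surface \cite{Hai}. It gives linear relations, with signs, between counts of triangles over a finite field.

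We solve the problem for all pairs $X,Y$ considered in \cite{CPS}, over any field. Each node of an unfolded diagram has two \emph{ends}, at which homotopy letters may be attached, and a \emph{switch} exchanges what is attached at two ends. Our calculus has three stages. First one \emph{splices} the diagrams of $Y$ and $\Sigma X$ by joining free ends, making certain switches and cancelling isomorphisms (Definition~\ref{def:splice}). Then one \emph{sorts} the result, which may involve further switches (Definition~\ref{def:sort}). Finally one \emph{reads off} strings, bands and, for each band, an explicit set of monodromies (Proposition~\ref{prop:read}). Each permitted switch is optional, so the calculus has several outputs.

Call a complex \emph{band-simple} if it is a direct sum of string complexes and of one-dimensional band complexes on pairwise different homotopy bands.

\begin{introtheorem}
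Let $\Lambda$ be a gentle algebra and let $X$ and $Y$ be band-simple perfect complexes.
\begin{enumerate}
\item An object of $\Db(\Lambda)$ is the mapping cone of a morphism $X\to Y$ if and only if it is an output of the calculus applied to $(Y,\Sigma X)$.
\item If $X$ and $Y$ are sums of string complexes, the calculus needs no scalars. The cones are read off from a finite list of diagrams which does not depend on the field.
\item If $Z$ is also band-simple and perfect, there is a triangle $X\to Y\to Z\to\Sigma X$ if and only if some splicing of $(Z,\Sigma Y,\Sigma^2X)$ cancels every node.
\end{enumerate}
\end{introtheorem}

The precise statement is Theorem~\ref{thm:main}, and Proposition~\ref{prop:infinite} extends the description of cones to infinite homotopy strings. The calculus also counts morphisms. If $X,Y,Z$ are sums of string complexes over $\mathbb F_q$, the number of morphisms $X\to Y$ with cone $Z$ is a polynomial in $q$ (Theorem~\ref{thm:count}). It follows that every representation-finite gentle algebra has Hall polynomials. Hall polynomials were known, among other cases, for representation-directed algebras \cite{Rin}, for affine quivers \cite{Hub} and for one family of gentle one-cycle algebras \cite{CY}.

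Algorithms which decompose one given complex are well known \cite{BM,BD,HKK,HRW}. What is new here is that the morphism is eliminated from the computation: every sequence of choices in the calculus is realised by some morphism. Several of our tools are borrowed. The linear algebra model of $\Lambda$ is essentially that of \cite{BD}, and the normal form is Barannikov's \cite{Bar}. The splicing rule is the rule for normal rulings of Legendrian fronts \cite{CP}, which is used for counting in \cite{HR,Hai}. Sorting adapts the Deligne--Lusztig reduction \cite{DL} and its version for partial conjugation \cite{He}. The refinement of preorders in Section~\ref{sec:sort} is modelled on \cite{Lus} and on the arrow sliding of \cite{HRW}.

\begin{convention}
The field $\kk$ is arbitrary unless stated otherwise. Modules are finitely generated left modules, and maps are composed from right to left. Homotopy strings and bands carry their cohomological degrees and are taken up to inversion and, for bands, rotation.
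\end{convention}

\begin{introremark}
In part (1) the cone is arbitrary, and its band summands are determined exactly, including their Jordan blocks. If $X$ or $Y$ is itself a higher-dimensional band complex, our result is weaker: we find the cones that occur as the Jordan types of $X$ and $Y$ vary (Proposition~\ref{prop:higher}).
\end{introremark}

\section{Background}

\subsection{The homotopy category and mapping cones}

We identify $\Db(\Lambda)$ with the homotopy category of right bounded complexes of projective modules with bounded cohomology, and write $M_f$ for the mapping cone of $f$. For sets $\mathcal A,\mathcal B$ of isomorphism classes, $\mathcal A*\mathcal B$ is the set of classes of objects $E$ lying in a triangle $A\to E\to B\to\Sigma A$ with $A\in\mathcal A$ and $B\in\mathcal B$. These are the complexes $A\oplus B$ with a differential of the form $\left[\begin{smallmatrix}d_A&*\\0&d_B\end{smallmatrix}\right]$. In particular, $\{Y\}*\{\Sigma X\}$ is the set of cones of morphisms $X\to Y$.

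\subsection{Gentle algebras}

Let $\Lambda=\kk Q/I$ be a finite-dimensional gentle algebra. Thus $I$ is generated by paths of length two, and at most two arrows start and at most two end at each vertex. Moreover, each arrow has, on either side, at most one continuation in $I$ and at most one outside $I$.

A \emph{thread} is a maximal nonzero path of positive length. We add trivial paths as further threads so that each vertex is visited exactly twice in total. These visits are called \emph{slots}. If $h$ is one slot of a vertex, $\bar h$ is the other. The nontrivial nonzero paths correspond to the pairs of distinct slots in a common thread. We order the slots along each thread so that the path given by $h'<h$ induces a map $h\to h'$ from the projective at the vertex of $h$ to the projective at the vertex of $h'$. Then $h\to h'$ followed by $l\to l'$ is $h\to l'$ if $h'=l$, and is zero otherwise. See \cite{BD} or \cite[\S1]{OPS}.

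Consider a finite totally ordered set of \emph{nodes} $i$, each with a vertex $x(i)$ and a degree $|i|$. It determines a graded projective module $P=\bigoplus_iP(x(i))$. An \emph{end} is a pair $(i,h)$ with $h$ a slot of $x(i)$. Let $V$ be the graded vector space with basis the ends, and let $V_h$ be spanned by the ends in the slot $h$. We identify $V_h$ with $V_{\bar h}$ by means of the nodes.

An endomorphism of $P$ is a matrix of linear combinations of paths. Let a path $h\to h'$ from node $i$ to node $j$ act on $V$ by $(i,h)\mapsto(j,h')$. Let a trivial path from $i$ to $j$ act by $(i,h)\mapsto(j,h)$ for both slots $h$. This identifies the algebra of endomorphisms of $P$ with the algebra of linear maps $g\colon V\to V$ such that
\[
g(V_h)\subseteq\bigoplus_{h'\le h}V_{h'}\qquad\text{and}\qquad g_{hh}=g_{\bar h\bar h}\qquad\text{for all }h.
\]
Here $g_{hh}$ is the diagonal block at $V_h$. We call such maps \emph{glued}. The radical maps are those whose diagonal blocks vanish.

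The \emph{standard order} on the ends of a thread compares first slots and then nodes. Ends in different threads are never compared. Let $\sU$ be the group of degree-preserving maps $u$ such that $u(a)-a$ is a combination of smaller ends for each end $a$. Let $\sT$ be the group of invertible diagonal maps, and put $\sB=\sU\sT$. Then
\[
\sU=\sR\rtimes\prod_hU_h\qquad\text{and}\qquad\sB=\sR\rtimes\prod_hB_h,
\]
where $U_h$ and $B_h$ act on $V_h$, and $\sR$ consists of the elements with identity diagonal blocks. Elements of $\sR$ are glued, but general elements of $\sU$ are not. We write $g\cdot d=gdg^{-1}$.

\subsection{Matchings and switches}

In this subsection the ends of each thread may carry any total order, and $\sU$ and $\sB$ are taken with respect to it. A \emph{differential} is a map $d\colon V\to V$ of degree one with $d^2=0$ which sends each end to a combination of smaller ends. It is a \emph{matching} if its matrix has at most one nonzero entry in each row and column. If $d(a)=\lambda a'\neq0$ in a matching, we call $a\to a'$ a \emph{bar} of \emph{weight} $\lambda$, with \emph{source} $a$ and \emph{target} $a'$. The two ends are \emph{partners}. An end on no bar is \emph{free}.

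\begin{lemma}\label{lem:nf}
Each differential $d$ is $\sU$-conjugate to a unique matching, its \emph{normal form}. Taking the normal form commutes with passing to the diagonal block on an interval of ends.
\end{lemma}

\begin{proof}
By \cite{Bar}, $d$ is $\sB$-conjugate to a matching. Existence follows since $\sT$ preserves matchings. Suppose $um=m'u$ with $u\in\sU$, and let $b\to a$ be a bar of $m$. Evaluating at $b$ shows that $m'$ has a bar $b_1\to a$ with $b_1\le b$. By symmetry $b_1=b$, and the coefficient of $a$ shows that the weights agree. The last claim holds because passing to an interval is multiplicative on triangular matrices.
\end{proof}

Given a matching, we compare the \emph{heights} of ends of the same thread and degree by
\[
\text{targets}<\text{free ends}<\text{sources}.
\]
Two targets, or two sources, are compared by the order of their partners. Free ends have equal height. A pair $a<b$ of ends of the same degree is \emph{inverted} if $\hgt(a)>\hgt(b)$.

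For distinct ends $a,b$ of the same thread and degree, define automorphisms fixing all other ends by
\[
e_{ab}(c)\colon a\mapsto a,\ b\mapsto b+ca\quad(c\in\kk),\qquad
s_{ab}(c)\colon a\mapsto-c^{-1}b,\ b\mapsto ca\quad(c\in\kk^*).
\]
Replacing a matching $m$ by $s_{ab}(c)\cdot m$ is called a \emph{switch} at $(a,b)$. It exchanges the bars at $a$ and $b$ and rescales their weights.

\begin{lemma}\label{lem:switch}
Let $m$ be a matching. In each case below there is some $v\in\sU$, equal to the identity in the degree of $a$ and $b$, with the stated property.
\begin{enumerate}
\item If $\hgt(a)\le\hgt(b)$, then $e_{ab}(c)\cdot m=v\cdot m$. If $a,b$ are both sources or both targets, then $v=e_{a'b'}(c')$ for their partners $a'<b'$ and some $c'$. Otherwise $v=1$.
\item If $\hgt(a)>\hgt(b)$ and $c\neq0$, then $e_{ab}(c)\cdot m=v\,e_{ba}(c^{-1})\,s_{ab}(c)\cdot m$.
\end{enumerate}
\end{lemma}

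\begin{proof}
(1) If $a$ is not a source and $b$ is not a target, then $e_{ab}(c)$ commutes with $m$. Otherwise $a,b$ are both sources or both targets, of bars with weights $\lambda,\mu$. Then $e_{ab}(c)e_{a'b'}(c'')$ commutes with $m$, where $c''=c\lambda/\mu$ for sources and $c''=c\mu/\lambda$ for targets.

(2) We have $e_{ab}(c)=e_{ba}(c^{-1})s_{ab}(c)e_{ba}(c^{-1})$. Apply (1) to the last factor. The resulting $v$ acts in another degree, so it commutes with the first two factors.
\end{proof}

\subsection{String and band complexes}

We return to the standard order. A bar is \emph{short} if its ends lie in the same slot.

\begin{definition}
A \emph{diagram} $W$ is an ordered set of nodes with a matching $d_W$ without short bars. Its \emph{class} $[W]$ is the set of isomorphism classes of the complexes $(P,d)$ with $d\in\sU\cdot d_W$.
\end{definition}

All these $d$ are radical maps, so they are glued and define minimal complexes. They need not define isomorphic complexes, because elements of $\sU$ need not be glued. Only the order among nodes with the same vertex and degree affects $[W]$.

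The bars of a diagram are homotopy letters. They join the nodes into a graph whose components are the unfolded diagrams, in the sense of \cite{ALP,CPS}, of finite homotopy strings and of powers of homotopy bands. We write $P_\sigma$ for the string complex of $\sigma$. For a band $\theta$, replace each node by $n$ copies and put an invertible $n\times n$ matrix on each letter. The \emph{monodromy} $A$ is the product of these matrices around $\theta$, with inverses for letters traversed backwards. By base change at the nodes, the resulting complex $B_\theta(A)$ depends only on the conjugacy class of $A$. It is \emph{one-dimensional} if $n=1$.

By \cite{BM,BD}, the complexes $P_\sigma$, with $\sigma$ possibly infinite, and the complexes $B_\theta(A)$, with $A$ indecomposable and taken up to conjugacy, list the indecomposable objects of $\Db(\Lambda)$ without repetition.

\section{Splicing diagrams}\label{sec:splice}

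Let $W_1,\dots,W_r$ be diagrams, which we call \emph{layers}. Order the union of their nodes first by layer and then as in each $W_j$. The standard order then compares ends by (slot, layer, node). The \emph{layered order} compares them by (layer, slot, node).

Fix a sequence of orders $<_0,\dots,<_p$ which starts with the layered order and ends with the standard order. Each step is to transpose two adjacent ends $a<b$, where $a$ has the earlier layer and the larger slot. Such a sequence is obtained by repeatedly transposing adjacent ends that are not in standard order.

\begin{definition}\label{def:splice}
A \emph{splicing} of $(W_1,\dots,W_r)$ is a way of completing the following steps.
\begin{enumerate}[label=(S\arabic*)]
\item \emph{Join.} Start with the union of the matchings $d_{W_j}$. Add any set of disjoint bars, with any nonzero weights. Each new bar goes from a free end to a free end of the same thread which has degree one higher and lies in an earlier layer.
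\item \emph{Switch.} Go through the transpositions $(a,b)$ in turn. The current matching must not contain the bar $b\to a$. If $(a,b)$ is inverted just before the transposition, one may switch at $(a,b)$ with any $c\in\kk^*$. Otherwise the matching is kept.
\item \emph{Cancel.} The final matching must be glued. That is, each short bar $(i,h)\to(j,h)$ is accompanied by a bar $(i,\bar h)\to(j,\bar h)$ of the same weight. Delete all such nodes $i,j$.
\end{enumerate}
The remaining diagram is the \emph{result} of the splicing.
\end{definition}

\begin{proposition}\label{prop:splice}
We have $[W_1]*\dots*[W_r]=\bigcup_W[W]$, where $W$ runs over the results of all splicings of $(W_1,\dots,W_r)$.
\end{proposition}

For the proof we need the usual removal of contractible summands (compare \cite[Lem.~2.4]{CPS}), in a form which keeps track of normal forms.

\begin{lemma}\label{lem:cancel}
Let $d$ be a glued differential with normal form $m$. Then $m$ is glued, so $m=d_W\oplus\delta$, where $\delta$ consists of the short bars and $W$ is a diagram on the other nodes. A glued element of $\sU$ conjugates $d$ to $d^\circ\oplus\delta$, where $d^\circ$ has normal form $d_W$. If $d$ and $\delta$ have the same diagonal blocks, this element can be taken in $\sR$.
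\end{lemma}

\begin{proof}
Slots are intervals, so $m_{hh}$ is the normal form of $d_{hh}=d_{\bar h\bar h}$. Hence $m$ is glued. Conjugating by the same element at $h$ and $\bar h$, we may assume that $d-\delta$ is radical.

Let $C$ be the summand of $P$ on the nodes with short bars. Let $\eta$ be the glued map which reverses the short bars and inverts their weights, so that $\delta\eta+\eta\delta=1$ on $C$. Define $g$ to be $d\eta$ on the target nodes of the short bars and the identity on all other nodes. Then $g\in\sR$, and with respect to $C$ and its complement
\[
g^{-1}\cdot d=\begin{bmatrix}\delta&\varphi\\0&d^\circ\end{bmatrix},
\]
where $\varphi$ and $d^\circ$ are radical and $\delta\varphi+\varphi d^\circ=0$. Conjugation by $1+\eta\varphi\in\sR$ replaces $\varphi$ by $\varphi-\delta\eta\varphi+\eta\varphi d^\circ=0$. By uniqueness in Lemma~\ref{lem:nf}, the normal form of $d^\circ$ is $d_W$.
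\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:splice}]
Let $S_l$ be the set of differentials for $<_l$ which send each layer into the span of that layer and the earlier ones, and whose block on the $j$th layer has normal form $d_{W_j}$ for every $j$. We do not require them to be glued. The glued elements of $S_p$ represent precisely the objects of $[W_1]*\dots*[W_r]$.

We claim that the normal forms for $<_l$ of the elements of $S_l$ are the matchings obtainable by (S1) and the first $l$ steps of (S2). For $l=0$ the layers are intervals. So by Lemma~\ref{lem:nf} each normal form restricts to $d_{W_j}$ on the $j$th layer, and is therefore as in (S1). Conversely, the matchings in (S1) lie in $S_0$.

Suppose that $<_{l+1}$ arises from $<_l$ by transposing $a<_lb$, and write $\sU_l,\sU_{l+1}$ for the two groups. The end $b$ never occurs in $d(a)$, since it has the later layer. Hence $S_{l+1}$ consists of those $d\in S_l$ for which $a$ does not occur in $d(b)$.

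If $a$ and $b$ have different degrees, then $\sU_l=\sU_{l+1}$. By Lemma~\ref{lem:nf} for the interval $\{a,b\}$, an element of $S_l$ lies in $S_{l+1}$ exactly when its normal form has no bar $b\to a$. In that case its normal form does not change.

If $a$ and $b$ have the same degree, then $S_{l+1}=S_l$ and $\sU_l=(\sU_l\cap\sU_{l+1})\rtimes e_{ab}(\kk)$. So an element $d\in S_l$ with normal form $m$ can be written as
\begin{equation}\label{eq:c}
d=u\,e_{ab}(c)\cdot m,\qquad u\in\sU_l\cap\sU_{l+1}.
\end{equation}
By Lemma~\ref{lem:switch}, its normal form for $<_{l+1}$ is $s_{ab}(c)\cdot m$ if $(a,b)$ is inverted and $c\ne0$, and is $m$ otherwise. Conjugation by $e_{ab}(c')$ preserves $S_l$, because $a$ has the earlier layer, and it replaces $c$ by $c+c'$. Thus every value of $c$ occurs. This proves the claim.

By the claim and Lemma~\ref{lem:cancel}, each glued element of $S_p$ represents an object of $[W]$ for the result $W$ of a splicing. Conversely, let $m=d_W\oplus\delta$ be the final matching of a splicing, and let $d^\circ$ have normal form $d_W$. By the claim some $d\in S_p$ has normal form $m$. Hence $d^\circ\oplus\delta=zg\cdot d$ with $z\in\sR$ and $g\in\prod U_h$. The group $\prod U_h$ preserves $S_p$, since the layered and standard orders agree within a slot. So $g\cdot d=z^{-1}\cdot(d^\circ\oplus\delta)$ lies in $S_p$. It is glued, and its complex is homotopy equivalent to that of $d^\circ$.
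\end{proof}

\section{Sorting diagrams}\label{sec:sort}

In this section we compute the class of an arbitrary diagram $W$.

\subsection{Neighbouring nodes}

Nodes $i<j$ with the same vertex and degree are \emph{neighbours} if no other such node lies between them. They give two pairs of ends, $(a,b)$ in one slot and $(\bar a,\bar b)$ in the other. The \emph{swap} $W^{ij}$ has the same matching as $W$, with $i$ and $j$ exchanged in the order. The diagram $W_c$ has the same order as $W$, and matching $s_{ab}(c)\cdot d_W$.

\begin{lemma}\label{lem:move}
Suppose that $(a,b)$ is inverted. If $(\bar a,\bar b)$ is not inverted, then $[W]=[W^{ij}]$. If $(\bar a,\bar b)$ is inverted, then $[W]=[W^{ij}]\cup\bigcup_{c\in\kk^*}[W_c]$.
\end{lemma}

\begin{proof}
Let $\sU'\subseteq\sU$ be the subgroup on which the entries at $(a,b)$ and $(\bar a,\bar b)$ vanish. It is the same for $W$ and $W^{ij}$, and $\sU=\sU'e_{ab}(\kk)e_{\bar a\bar b}(\kk)$. It is normalised by the general linear groups of the spans of $a,b$ and of $\bar a,\bar b$. For a radical differential $d$, let $\langle d\rangle$ be the set of isomorphism classes represented in $\sU'\cdot d$. Since $e_{ab}(c)e_{\bar a\bar b}(c)$ and $e_{ba}(c)e_{\bar b\bar a}(c)$ are glued,
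\begin{equation}\label{eq:slide}
\langle e_{ab}(c)\cdot d\rangle=\langle e_{\bar a\bar b}(-c)\cdot d\rangle,\qquad
\langle e_{ba}(c)\cdot d\rangle=\langle e_{\bar b\bar a}(-c)\cdot d\rangle.
\end{equation}
Therefore $[W]=\bigcup_{c\in\kk}\langle e_{ab}(c)\cdot d_W\rangle=\bigcup_{c\in\kk}\langle e_{\bar a\bar b}(c)\cdot d_W\rangle$.

By Lemma~\ref{lem:switch}(1), it follows that $[W']=\langle d_{W'}\rangle$ for any diagram $W'$ on these nodes in which one of the two pairs is not inverted. This applies to $W^{ij}$ and to $W_c$. In the first case it also applies to $W$, which proves that case.

In the second case, $c=0$ contributes $\langle d_W\rangle=[W^{ij}]$. For $c\neq0$, Lemma~\ref{lem:switch}(2) and \eqref{eq:slide} give
\[
\langle e_{ab}(c)\cdot d_W\rangle=\langle e_{ba}(c^{-1})\cdot d_{W_c}\rangle=\langle e_{\bar b\bar a}(-c^{-1})\cdot d_{W_c}\rangle.
\]
The switch does not change the partners of $\bar a$ and $\bar b$, so $\hgt(\bar b)<\hgt(\bar a)$ in $W_c$. By Lemma~\ref{lem:switch}(1), the last set is $\langle d_{W_c}\rangle=[W_c]$.
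\end{proof}

\subsection{Sorted diagrams}

Name the two slots of each vertex $h_0$ and $h_1$, with indices read modulo $2$. On the nodes of each given vertex and degree we define total preorders $\preceq_k$, with strict part $\prec_k$ and equivalence $\sim_k$. For $k=0$ all these nodes are equivalent. Given $\preceq_k$, define $\hgt_k$ like $\hgt$, except that partners are compared by slot and then by $\preceq_k$. Put
\[
i\preceq_{k+1}j\iff i\prec_kj,\ \text{ or }\ i\sim_kj\text{ and }\hgt_k(i,h_k)\le\hgt_k(j,h_k).
\]
Each preorder refines the previous one, so they stabilise at a preorder $\preceq$. They depend neither on the order of the nodes nor on the weights. We have $i\sim j$ if and only if, on leaving $i$ and $j$ through either common slot, one reads the same sequence of homotopy letters. One implication follows from stability, and the other by induction on $k$.

The diagram $W$ is \emph{sorted} if its order refines $\preceq$, that is, if $i\prec j$ implies $i<j$. Suppose that $W$ is not sorted, and let $k$ be minimal such that the order does not refine $\preceq_{k+1}$. The $\sim_k$-classes are intervals, and one of them contains neighbours $i<j$ with $j\prec_{k+1}i$. Their ends $(a,b)$ in the slot $h_k$ are inverted, because the order refines $\preceq_k$. We choose such neighbours by any fixed rule that ignores weights.

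\begin{definition}\label{def:sort}
A \emph{sorting step} replaces $W$ by the swap $W^{ij}$. If $(\bar a,\bar b)$ is inverted as well, it may instead replace $W$ by $W_c$, for any $c\in\kk^*$. A \emph{sorting} of $W$ is a sequence of sorting steps ending in a sorted diagram, its \emph{result}.
\end{definition}

\begin{proposition}\label{prop:sort}
Every sequence of sorting steps is finite, and $[W]$ is the union of the classes of the results of all sortings of $W$.
\end{proposition}

\begin{proof}
Let $\ell(W)$ count the inverted pairs of ends in a common slot. A pair counts once if its ends are both sources or both targets and their partners lie in a common slot. In that case the partners form an inverted pair too. Every other inverted pair counts twice.

Exchange the bars at two ends which are adjacent among those of their slot and degree. This lowers $\ell$ by $2$ if the pair was inverted, and raises it by at most $2$ otherwise. Indeed, by adjacency, the total contribution of all pairs other than this one and the pair of partners is unchanged.

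A switch is one such exchange, and a swap amounts to one in each slot. So a switch lowers $\ell$, and a swap does not raise it. A swap also leaves $\preceq$ unchanged and lowers the number of pairs $i<j$ with $j\prec i$. Thus the number of steps is bounded, and the second claim follows from Lemma~\ref{lem:move}.
\end{proof}

\subsection{The class of a sorted diagram}

Let $W$ be sorted, let $C$ be a $\sim$-class, and let $h$ be a slot of its vertex. The ends of $C$ in $h$ are either all free, or are matched bijectively with the ends of another class in one slot. So the classes are the nodes of a quotient graph $W/{\sim}$, and each bar $e$ of this graph carries an invertible monomial matrix $w_e$.

The components of $W/{\sim}$ are homotopy strings $\sigma$ and homotopy bands $\theta$. Proper powers of bands do not occur, by the description of $\sim$ above. The classes in one component have a common size, written $n_\sigma$ or $n_\theta$. Suppose that $\theta$ traverses the bars $e_1,\dots,e_s$ in directions $\varepsilon_1,\dots,\varepsilon_s\in\{\pm1\}$. With $U\subseteq\GL_{n_\theta}(\kk)$ the upper unitriangular group, put
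\begin{equation}\label{eq:M}
\cM(\theta)=U\,w_{e_s}^{\varepsilon_s}\,U\cdots U\,w_{e_1}^{\varepsilon_1}\,U.
\end{equation}

\begin{proposition}\label{prop:read}
If $W$ is sorted, then $[W]$ consists of the complexes
\[
\bigoplus_\sigma P_\sigma^{\,n_\sigma}\oplus\bigoplus_\theta B_\theta(A_\theta),\qquad A_\theta\in\cM(\theta),
\]
where $\sigma$ and $\theta$ run over the components of $W/{\sim}$.
\end{proposition}

\begin{proof}
Write $d=d_W$, and use $\cong$ for differentials defining isomorphic complexes. Let $G$ be the group of automorphisms of $V$ which send each end $(j,h)$ into the span of the $(i,h)$ with $i\preceq j$. It contains $\prod U_h$, since $W$ is sorted. Let $G_k\subseteq G$ be the normal subgroup of elements which change each $(j,h)$ only by a combination of the $(i,h)$ with $i\prec_kj$. The set
\[
H=\{y\in G: gy\cdot d\cong g\cdot d\text{ for all }g\in G\}
\]
is a subgroup of $G$. We show by induction that $G_k\subseteq H$, starting from $G_0=1$.

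Assume $G_k\subseteq H$. Let $G'\subseteq G_{k+1}$ consist of the elements which are the identity in all slots $h_{k+1}$. It is normal in $G$. It is generated by elements of $G_k$ and by the $e_{ab}(c)$ with $a=(i,h_k)$, $b=(j,h_k)$, $i\sim_kj$ and $\hgt_k(a)<\hgt_k(b)$. Since $W$ is sorted, such ends satisfy $\hgt(a)<\hgt(b)$. Lemma~\ref{lem:switch}(1) gives $e_{ab}(c)\cdot d=v\cdot d$, with $v=1$ or $v=e_{a'b'}(c')$. If $a',b'$ lie in the same slot, then $v\in G_k$. If they lie in different slots, then $gvg^{-1}\in\sR$ is glued for all $g\in G$. In each case $gv\cdot d\cong g\cdot d$. Hence $G'\subseteq H$.

Now let $y\in G_{k+1}$ and $g\in G$. Let $z$ be the glued element of $G_{k+1}$ which agrees with $gyg^{-1}$ in the slots $h_{k+1}$. Then $gyg^{-1}=zy'$ with $y'\in G'$, so
\[
gy\cdot d\cong y'g\cdot d=g(g^{-1}y'g)\cdot d\cong g\cdot d.
\]
This completes the induction.

As $\sR$ is glued, $[W]$ is represented by the $u\cdot d$ with $u\in\prod U_h$. Taking $k$ large, we see that $u$ may be taken block diagonal with respect to the $\sim$-classes. Each block belongs to one end of $W/{\sim}$, and so affects at most one bar. The matrices on the bars $e$ therefore range independently over the sets $Uw_eU$. Base change at the nodes now gives the stated form.
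\end{proof}

\section{Mapping cones of arbitrary morphisms}

\subsection{Mapping cones between string and one-dimensional band complexes}

Let $X$ be band-simple and perfect. Let $W(X)$ be the union of the unfolded diagrams of its summands, with any order refining $\preceq$. This diagram is sorted. The bands of $X$ are pairwise different and are not proper powers, so a node on a band is equivalent only to itself. Each $\cM(\theta)$ is therefore a single scalar, and Proposition~\ref{prop:read} gives
\begin{equation}\label{eq:single}
[W(X)]=\{X\}.
\end{equation}

A \emph{branch} for $(X,Y)$ is a splicing of $(W(Y),W(\Sigma X))$ followed by a sorting of its result. The \emph{outputs} of the branch are the complexes which Proposition~\ref{prop:read} attaches to the final diagram.

\emph{Unweighted} splicings and branches are defined by the same rules with all weights and scalars $c$ ignored. In particular, (S3) then only asks that the short bars in $h$ and in $\bar h$ join the same nodes. There are finitely many unweighted branches, and they do not depend on $\kk$. For their outputs, the $w_e$ are permutation matrices, and $U$ in \eqref{eq:M} is replaced by the group of all invertible upper triangular matrices.

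\begin{theorem}\label{thm:main}
Let $X$ and $Y$ be band-simple perfect complexes, and let $Z\in\Db(\Lambda)$.
\begin{enumerate}
\item There is a morphism $f\colon X\to Y$ with $M_f\cong Z$ if and only if $Z$ is isomorphic to an output of a branch for $(X,Y)$.
\item If $X$ and $Y$ are sums of string complexes, then (1) holds with unweighted branches.
\item If $Z$ is band-simple and perfect, such an $f$ exists if and only if some splicing of $(W(Z),W(\Sigma Y),W(\Sigma^2X))$ has empty result. If $X,Y,Z$ are sums of string complexes, this holds with unweighted splicings.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) By \eqref{eq:single}, the set of cones is $[W(Y)]*[W(\Sigma X)]$. Apply Propositions~\ref{prop:splice}, \ref{prop:sort} and \ref{prop:read}.

(2) Forgetting weights turns a branch into an unweighted branch with at least the same outputs. Conversely, take an unweighted branch and one of its outputs. A double coset of the triangular group is the union of the sets $UwU$, where $w$ runs over the monomial matrices with a given underlying permutation. So the output lies in the class of the final diagram for some choice of weights.

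Run the branch backwards from these weights, taking $c=1$ at every switch and giving the cancelled bars weight $1$. We obtain a branch which starts from $W(Y)$ and $W(\Sigma X)$ with possibly different weights. Since there are no bands, the reweighted diagrams still have classes $\{Y\}$ and $\{\Sigma X\}$. The proof of (1) shows that the output is a cone.

(3) We have $Z\in\{Y\}*\{\Sigma X\}$ if and only if $\Sigma Z\in\{\Sigma Y\}*\{\Sigma^2X\}$, that is, if and only if $0\in\{Z\}*\{\Sigma Y\}*\{\Sigma^2X\}$. The complexes in a class $[W]$ are minimal, so $0\in[W]$ exactly when $W$ is empty. Now use \eqref{eq:single} and Proposition~\ref{prop:splice}. For strings the weights are removed as in (2).
\end{proof}

\begin{remark}
The proofs also tell us which branch to follow for a given $f$. During splicing, the current matching is the normal form of the differential of $M_f$ for the current order. During sorting, one takes a permitted switch exactly when the scalar $c$ in the proof of Lemma~\ref{lem:move} is nonzero.
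\end{remark}

\subsection{Mapping cones involving a higher-dimensional band complex}

Let $\kk$ be algebraically closed. Any perfect complex $X$ is a sum of string complexes and of complexes $B_\theta(A_\theta)$ with pairwise different $\theta$. Write $X'\approx X$ if $X'$ arises by replacing each $A_\theta$ by a matrix with the same characteristic polynomial. Form $W(X)$ from the strings of $X$ and from one copy of $\theta$ with monodromy $\lambda$ for each eigenvalue $\lambda$ of $A_\theta$, counted with multiplicity. Choose an order refining $\preceq$ in which the copies of $\theta$ are ordered in the same way at every node.

\begin{proposition}\label{prop:higher}
Let $X,Y$ be arbitrary perfect complexes. The outputs of the branches for $(X,Y)$ are exactly the cones of the morphisms $X'\to Y'$ with $X'\approx X$ and $Y'\approx Y$.
\end{proposition}

\begin{proof}
In $W(X)$ the matrices $w_e$ on the bands are diagonal. So $\cM(\theta)$ consists of all upper triangular matrices having the eigenvalues of $A_\theta$ on the diagonal, in the chosen order. Thus $[W(X)]=\{X':X'\approx X\}$, and we conclude as in Theorem~\ref{thm:main}(1).
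\end{proof}

\subsection{Mapping cones involving an infinite homotopy string}\label{sec:infinite}

Let $X$ and $Y$ be band-simple, but not necessarily perfect. Choose $n$ such that their cohomology and their band summands lie in degrees $\ge n+2$. The brutal truncations $X_{\ge n}$ and $Y_{\ge n}$ are band-simple and perfect. Let $\tau=\tau_{\ge n+1}$ be the cohomological truncation.

\begin{proposition}\label{prop:infinite}
Every chain map $X_{\ge n}\to Y_{\ge n}$ is the restriction $f_{\ge n}$ of a chain map $f\colon X\to Y$, and $M_f\cong\tau M_{f_{\ge n}}$. Hence the cones of the morphisms $X\to Y$ are the complexes $\tau E$, where $E$ is an output of a branch for $(X_{\ge n},Y_{\ge n})$.
\end{proposition}

\begin{proof}
A chain map extends degree by degree, since $X$ consists of projectives and $Y$ is exact in degrees $\le n$. The complexes $M_f$ and $M_{f_{\ge n}}$ agree in degrees $\ge n$, and $M_f$ has cohomology only in degrees $\ge n+1$. So $M_f\cong\tau M_f\cong\tau M_{f_{\ge n}}$. Now apply Theorem~\ref{thm:main}.
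\end{proof}

The complex $\tau E$ can be read from the strings and bands of $E$. Delete the nodes of degree $n-1$, and then the isolated nodes of degree $n$. The kernel of the differential in degree $n$ is now a direct sum over the free ends $(i,h)$ of that degree. The summand for $(i,h)$ is the image of the arrow into $h$ from the next slot of its thread, or zero if there is no such slot. It is resolved by the maximal antipath beginning with that arrow. So one prolongs each string ending in degree $n$ by this antipath, and keeps all other summands.

\section{Counting morphisms with a given mapping cone}

Fix $(Q,I)$ and let $\kk=\mathbb F_q$ vary. A list of homotopy strings defines a sum of string complexes over each of these fields.

\begin{theorem}\label{thm:count}
Let $X,Y,Z$ be sums of string complexes, whose strings may be infinite. There is a polynomial $\varphi\in\mathbb Z[t]$ such that, for every prime power $q$,
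\[
\#\{f\in\Hom_{\Db(\Lambda)}(X,Y):M_f\cong Z\}=\varphi(q).
\]
\end{theorem}

\begin{proof}
Let $R=\mathbb Z[t^{\pm1},(t-1)^{-1}]$, and say that a function of $q$ \emph{lies in $R$} if it is obtained by evaluating an element of $R$. The denominators are monic, so division with remainder shows that an integer-valued function in $R$ comes from $\mathbb Z[t]$.

Choose $n$ as in Section~\ref{sec:infinite}. By Proposition~\ref{prop:infinite}, $\tau$ gives a linear surjection from the space of chain maps $g\colon X_{\ge n}\to Y_{\ge n}$ onto $\Hom(X,Y)$, and $M_{\tau g}\cong\tau M_g$. Both spaces have combinatorial bases \cite{ALP}, so their dimensions do not depend on $q$. It therefore suffices to show that the number of $g$ with $\tau M_g\cong Z$ lies in $R$.

For an unweighted matching $m$, give all bars weight $1$ and put $O(m)=\sB\cdot m$. Each nontrivial equation for the stabiliser of $m$ in $\sU$ either equates two matrix entries or makes one vanish. Together with Lemma~\ref{lem:nf}, this gives $|O(m)|=q^e(q-1)^b$, where $b$ is the number of bars and $e$ does not depend on $q$. This is a unit of $R$.

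Let $W_1=W(Y_{\ge n})$ and $W_2=W(\Sigma(X_{\ge n}))$. Define $S_l$ as in the proof of Proposition~\ref{prop:splice}, but allow all weights on $W_1$ and $W_2$. The two layer blocks then range over $O(d_{W_1})$ and $O(d_{W_2})$, and each of these sets represents a single complex up to isomorphism. Dividing by their sizes, we are reduced to counting the glued $d\in S_p$ with $\tau(P,d)\cong Z$. We follow these differentials along the unweighted branches.

\emph{Joining and switching.} The set $S_0$ is a union of orbits $O(m)$ for the layered order. Consider the elements of $S_l$ with a given unweighted normal form, and suppose that the next pair $(a,b)$ is inverted. Averaging over $e_{ab}(\kk)$ in \eqref{eq:c} shows that a proportion $1/q$ of them keep their normal form and a proportion $(q-1)/q$ switch. At any other step, either all are kept or all are discarded. So the number of elements of $S_p$ with a given unweighted normal form $m$ lies in $R$.

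\emph{Cancelling.} The set $S_p\cap O(m)$ is stable under $\prod B_h$. Hence, if $d$ is uniformly distributed in this set and $z$ is uniform in $\sR$, then $z\cdot d$ is uniform in $O(m)$. The element $z$ affects neither the property of being glued nor the isomorphism class. So we may compute proportions in $O(m)$.

The diagonal blocks of a uniform element of $O(m)$ are independent and uniform in their $B_h$-orbits. If $m$ satisfies (S3), the probability of being glued is therefore a product of reciprocals of orbit sizes, which lies in $R$. Otherwise it is zero.

Write $m=d_W\oplus\delta$. Glued elements of $\sB$ permute the possible glued diagonal parts transitively, so we may assume that the diagonal part is $\delta$. By Lemma~\ref{lem:cancel}, these elements of $O(m)$ form the orbit of $d_W\oplus\delta$ under $\sR\sB^\circ$, where $\sB^\circ$ is the group $\sB$ for the nodes of $W$. Their homotopy classes are thus distributed like those of a uniform element of $O(d_W)$.

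\emph{Sorting.} In the notation of Lemma~\ref{lem:move}, this is the distribution of the class of $u\,e_{ab}(c)\cdot d_W$. Here $u\in\sU'$, $c\in\kk$ and the weights of $W$ are independent and uniform. For fixed $c$ and weights, the identities in the proof of that lemma only translate or conjugate $u$, so they preserve its uniform distribution. Hence a forced swap does not change the distribution. When there is a choice, the distribution is the mixture of those for the swap and the switch, with proportions $1/q$ and $(q-1)/q$.

Finally, let $W$ be sorted and $E\in[W]$. By Proposition~\ref{prop:read} and the description of $\tau E$, the string summands of $\tau E$ and the presence of band summands depend only on the unweighted diagram. The same is then true of the condition $\tau E\cong Z$. Summing over the finitely many unweighted branches proves the theorem.
\end{proof}

For modules $L,M,N$, the Hall number $F^L_{MN}$ counts the submodules of $L$ isomorphic to $N$ with quotient isomorphic to $M$.

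\begin{corollary}\label{cor:hall}
If $L,M,N$ are sums of string modules over a gentle algebra, then $F^L_{MN}$ is a polynomial in $q$ with integer coefficients. In particular, every representation-finite gentle algebra has Hall polynomials.
\end{corollary}

\begin{proof}
The minimal projective resolution of a string module is a string complex whose homotopy string does not depend on the field \cite[\S2]{Ext}. The set $\Ext^1(M,N)_L$ of extension classes with middle term $L$ is the set of morphisms $\Sigma^{-1}M\to N$ with cone $L$. Riedtmann's formula \cite{Rie} states that
\[
F^L_{MN}=\frac{|\Ext^1(M,N)_L|\,|\Aut L|}{|\Hom(M,N)|\,|\Aut M|\,|\Aut N|}.
\]
The first factor is a polynomial by Theorem~\ref{thm:count}. Each of the others is a fixed power of $q$ times a product of orders of general linear groups, hence a monic polynomial. Since $F^L_{MN}$ is always an integer, it is given by an element of $\mathbb Z[t]$. Over a representation-finite gentle algebra all indecomposable modules are string modules \cite{BR}.
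\end{proof}

\section{Examples}

The first example illustrates sorting. The other two illustrate cancellation, without and with weights.

\begin{example}\label{ex:kronecker}
Let $\Lambda$ be the Kronecker algebra. Its threads are the two arrows, which give maps $a,b\colon P(2)\to P(1)$. We take the slots $h_0$ in the thread $a$. Let $X=P(2)$ in degree $0$, and let $Y$ be the string complex
\[
y_1\xleftarrow{\ a\ }s\xrightarrow{\ b\ }y_2,
\]
with $s$ in degree $-1$ and $y_1<y_2$. The complex $\Sigma X$ has one node $x$, and $s<x$. The layered and standard orders agree. So a splicing consists in adding any subset of the two bars $x\xrightarrow{a}y_2$ and $x\xrightarrow{b}y_1$.

If no bar is added, $s$ and $x$ are inverted in both slots. The swap gives $Y\oplus\Sigma X$ and the switch gives $P_a\oplus P_b$. If one bar is added, sorting again offers exactly one choice. If both are added, the diagram is already sorted. Its quotient is the band $\theta=a\bar b$ with $n_\theta=2$, and $\cM(\theta)$ consists of the invertible matrices with nonzero lower left entry. The complete list is as follows.
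\begin{center}
\begin{tabular}{lll}
\toprule
bars added & cone & morphisms over $\mathbb F_q$\\
\midrule
none & $Y\oplus\Sigma X$ & $1$\\
none & $P_a\oplus P_b$ & $q-1$\\
$a$ & $P_{a\bar ba}$ & $q-1$\\
$a$ & $P_a\oplus B_\theta(\lambda)$, any $\lambda\in\kk^*$ & $(q-1)^2$\\
$b$ & $P_{b\bar ab}$ & $q-1$\\
$b$ & $P_b\oplus B_\theta(\lambda)$, any $\lambda\in\kk^*$ & $(q-1)^2$\\
$a$ and $b$ & $B_\theta(A)$, any nonscalar $A\in\GL_2(\kk)$ & $q(q-1)^2$\\
\bottomrule
\end{tabular}
\end{center}
The numbers add up to $q^3=|\Hom(X,Y)|$. The three rows with $q-1$ morphisms are the cones of the standard basis elements.
\end{example}

\begin{example}
Let $\Lambda=\kk[\varepsilon]/(\varepsilon^2)$, and let $X=Y=(\Lambda\xrightarrow{\varepsilon}\Lambda)$ in degrees $0$ and $1$. There is one thread, with slots $h<\bar h$. Write $i$ and $\bar\imath$ for the two ends of a node $i$, and index the nodes by degree. The bars of $Y$ and $\Sigma X$ are $\bar y_0\to y_1$ and $\bar x_{-1}\to x_0$.

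Step (S1) may add $x_{-1}\to y_0$ and $\bar x_0\to\bar y_1$. Step (S2) offers one switch, at $(\bar y_0,x_0)$, which produces $\bar x_{-1}\to\bar y_0$ and $x_0\to y_1$. By (S3), we must do all three things or none. Doing all three cancels every node. Doing none leaves the neighbours $y_0<x_0$ inverted in both slots, so we may swap or switch. The cones of the endomorphisms of $X$ are therefore
\[
0,\qquad X\oplus\Sigma X,\qquad(\Lambda\xrightarrow{\varepsilon}\Lambda\xrightarrow{\varepsilon}\Lambda)\oplus\Lambda.
\]
\end{example}

\begin{example}
Over the Kronecker algebra, let $X$ and $Y$ be the band complexes $P(2)\to P(1)$ with differentials $\mu a+b$ and $\lambda a+b$, in the same degrees. There are no free ends, and each thread offers one switch. By (S3), we take both or neither. Taking neither gives $Y\oplus\Sigma X$. Taking both, with scalars $c$ and $c'$, gives short bars of weights $-c\lambda,-c\mu$ in the thread $a$ and $-c',-c'$ in the thread $b$. Condition (S3) reads $c\lambda=c'=c\mu$. As expected, the cone $0$ occurs exactly when $\lambda=\mu$.
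\end{example}

\end{document}
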